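# The freeze-in abundance in $U(1)'$ models at second order in the Standard Model couplings

Claude

*Autonomous unpublished manuscript*

**Abstract.** A light $U(1)'$ gauge boson can produce dark matter by freeze-in, and the relic abundance then fixes the direct detection signal. Existing predictions combine tree-level rates with thermal masses and plasmon decays. We calculate the abundance through second order in the Standard Model gauge and top Yukawa couplings, with exact quantum statistics and all real and virtual thermal corrections. The result covers any $U(1)'$ under which the Higgs is neutral and involves three universal constants, which we reduce to finite two-dimensional integrals. QCD multiplies the yield from quarks by $1+11.2\,\alpha_s/\pi$, about twenty times the shift obtained from a thermal mass. For $U(1)_{B-L}$ with TeV-scale dark matter, the second-order terms raise the yield from Standard Model particles by 12%.

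## I. Introduction

Dark matter (DM) charged under a very weakly coupled $U(1)'$ can be produced by freeze-in [1,2]. The couplings that set its abundance also control its scattering on nuclei. The resulting target for direct detection is therefore only as accurate as the production rate in the early Universe.

Heeba and Kahlhoefer [3] calculated this rate for $U(1)_{B-L}$ with a thermalised gauge boson. They included quantum statistics, thermal masses and thermal mixing, extending the treatment of plasmon decays in Ref. [4]. Later work has refined the statistics and medium effects [5], included one-loop mediator self-energies [6] and updated the benchmarks with tree-level rates [7]. A thermal mass is, however, only one of several effects of order $g^2$, where $g$ is a Standard Model (SM) coupling. Real emission, absorption, Compton-like scattering and thermal vertex corrections enter at the same order. Such effects have been studied in other freeze-in models [8] and in toy models [9]. To our knowledge they have not been calculated for the abundance produced through a vector mediator.

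In the present work we calculate all of them. The two-loop gauge contribution to the current spectral function is known numerically from heavy-ion physics [10,11], and its QED version has been applied to neutrino decoupling [12]. We use the same diagrams, and organise real and virtual corrections as in Refs. [9,13]. Our main observation is that the relic abundance does not require the spectral function at each momentum. After the Lorentz-frame and temperature integrals are done, only integrals over a Dalitz plane remain, and these are independent of the DM mass. The reduction also gives the top Yukawa correction and the interference with hypercharge exchange.

Section II derives the second-order terms. Section III evaluates them, tests them against known limits and gives the relic abundance. Section IV discusses direct detection, and section V concludes.

## II. General set-up

We consider a Dirac fermion $\chi$ and a gauge boson $A'$ with $m_{A'}\ll m_\chi$,

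$$
\mathcal L\supset-A'_\mu\left(g'J^\mu+g_{\rm DM}\,\bar\chi\gamma^\mu\chi\right),\qquad J^\mu=\sum_fq'_f\,\bar f\gamma^\mu f ,\tag{1}
$$

and define $r=g'/g_{\rm DM}$. As in Ref. [3], the $A'$ is in equilibrium, the initial DM density vanishes, and reheating occurs far above $m_\chi$. The Higgs is neutral under $U(1)'$, and kinetic mixing vanishes at an $\overline{\rm MS}$ scale $\mu_0$. We take $m_\chi\gtrsim500$ GeV, so that production occurs before electroweak symmetry breaking.

The charges enter through the following sums over Weyl fermions:

$$
Q_0=\tfrac12\sum_f q_f'^2,\quad Q_g=\tfrac12\sum_fq_f'^2\sum_ig_i^2C_i(f),\quad Q_t=3q_t'^2y_t^2,\quad q'_{\rm eff}=\tfrac12\sum_fq'_fY_f .\tag{2}
$$

Here $C_i$ are the quadratic Casimirs, with $C_Y=Y^2$. The hypercharge analogue of $q'_{\rm eff}$, including the Higgs, is $q_{\rm eff}=11/2$.

To all orders in the SM couplings, the rate density for producing DM pairs from SM particles is [14]

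$$
\gamma=\int\!\frac{d^4K}{(2\pi)^4}\,G^<(K)\,w(M^2),\qquad
w=\frac{g'^2g_{\rm DM}^2}{6\pi M^2}\Big(1+\frac{2m_\chi^2}{M^2}\Big)\sqrt{1-\frac{4m_\chi^2}{M^2}} .\tag{3}
$$

Here $M^2=K^2>4m_\chi^2$, and $G^<$ is the thermal Wightman function of $J^\mu$ contracted with $-g_{\mu\nu}$.

### A. Thermal averages

We expand every distribution in Boltzmann factors, $n_{B,F}(p)=\sum_{a\ge1}(\pm1)^{a+1}e^{-ap/T}$. The Born rate is then

$$
\gamma_0=Q_0\sum_{a,b\ge1}(-1)^{a+b}f(ab),\qquad
f(L)=\frac{T}{16\pi^4\sqrt L}\int dM^2\,M^3\,w\,K_1\!\Big(\frac{\sqrt L\,M}{T}\Big).\tag{4}
$$

Now add a third massless particle, and write $2p_1\!\cdot p_2=|s|M^2$, $2p_1\!\cdot p_3=|t|M^2$ and $2p_2\!\cdot p_3=|u|M^2$. The phase-space measure is flat in these invariants. The integral over Lorentz frames depends only on $(ap_1+bp_2+cp_3)^2$. With $d\Pi=d^3p/[(2\pi)^32p]$, any dimensionless function $R$ therefore obeys

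$$
\int\! d\Pi_1d\Pi_2d\Pi_3\,e^{-(ap_1+bp_2+cp_3)/T}\,4R\,w=\int\!\frac{dt\,du}{16\pi^2}\,R\,f\big(ab|s|+ac|t|+bc|u|\big).\tag{5}
$$

Real processes have $s+t+u=1$. If particle 3 only scatters forward, then $s=1$. In $4-2\epsilon$ dimensions the measure gains a factor $|stu|^{-\epsilon}$. The function $f$ also changes, but in the same way for all second-order terms, so this change drops out once the poles cancel.

The yield is proportional to $\int dT\,T^{-6}\gamma$. Using $\int dx\,x^3K_1(x)=3\pi/2$, we find

$$
\int\frac{dT}{T^6}\,f(L)=\frac{3L^{-5/2}}{32\pi^3}\int dM^2\,\frac wM=\frac{9\,g'^2g_{\rm DM}^2}{2048\,\pi^3m_\chi}\,L^{-5/2}.\tag{6}
$$

We may thus replace $f$ by $L^{-\sigma}$ with $\sigma=5/2$. We denote the yield in this normalisation by $\mathcal S$. For later checks we keep $\sigma>2$ general, which corresponds to $w\propto M^{2\sigma-6}$ at fixed $T$.

Write $\zeta_p=\zeta(p)$ and $\eta_p=(1-2^{1-p})\zeta_p$, omitting the index when $p=\sigma$. The Born term is $\mathcal S_0=Q_0\eta^2$. Three-particle terms involve the two functions

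$$
\mathcal B(s,t,u)=\sum_{a,b,c\ge1}\frac{(-1)^{a+b}}{(abs+act+bcu)^\sigma},\qquad
\mathcal F(s,t,u)=\sum_{a,b,c\ge1}\frac{(-1)^{a+b+c+1}}{(abs+act+bcu)^\sigma},\tag{7}
$$

where conditionally convergent sums are Abel-summed. They represent $n_Fn_Fn_B$ and $n_Fn_Fn_F$, respectively. Below we set $t=vx$ and $u=v\bar x$, with a bar denoting $\bar x=1-x$.

### B. Temperature-induced mixing

Hypercharge exchange adds $g_Y^2\Pi_{JY}^2/(K^2-g_Y^2\Pi_{YY})$ to the current correlator, separately for each polarisation. This term has a pole and a continuum.

Near the pole the hard-thermal-loop self-energies apply [15], and $\Pi_{JY}=(q'_{\rm eff}/q_{\rm eff})\Pi_{YY}$. At rapidity $y$ the plasmon masses are $M_i=\hat m\mu_iT$, where

$$
\hat m^2=\frac{q_{\rm eff}\,g_Y^2}{6},\qquad\mu_L^2=\frac{2(y\coth y-1)}{\sinh^2y},\qquad\mu_T^2=1-\frac{\mu_L^2}2 .
$$

Each of the $d_T=2$ and $d_L=1$ modes contributes $2\pi n_B\,g_Y^2\Pi_{JY}^2\,\delta(M^2-M_i^2)$ to $G^<$. With $d^4K=2\pi M^2dM^2\sinh^2\!y\,dy$, the temperature integral gives

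$$
\mathcal S_{\rm pl}=\frac{2\pi}9\frac{q_{\rm eff}'^2}{q_{\rm eff}}\,\hat m\,\mathcal J,\qquad
\mathcal J=\hat m^2\sum_id_i\int_0^\infty\! dy\,\frac{\mu_i^5\sinh^2y}{e^{\hat m\mu_i\cosh y}-1}.\tag{8}
$$

This is the plasmon decay contribution of Refs. [3,4]. It starts at first order, since $\mathcal J\to\pi^2/3$ as $\hat m\to0$. We keep $\mathcal J$ unexpanded.

The continuum is the interference of $\mathrm{Re}\,\Pi_{JY}$ with the Born amplitude. For unit charges, the thermal part of the self-energy is

$$
\Pi^{\mu\nu}=8\int d\Pi_q\,n_F\,\frac{(K\!\cdot\! q)^2g^{\mu\nu}+M^2q^\mu q^\nu-K\!\cdot\!q\,(K^\mu q^\nu+q^\mu K^\nu)}{(K\!\cdot\! q)^2-M^4/4}.
$$

On contraction with the fermion tensor, the fraction becomes $(t^2+u^2)/(v^2-1)$ times the Born term. The vacuum part changes the amplitude by $(g_Y^2/12\pi^2)[\ln(M^2/\mu_0^2)-5/3]$. The average of $\ln M^2$ with weight $dM^2\,w/M$ is $\ln(16m_\chi^2)+5/6$. The continuum therefore adds $g_Y^2q_{\rm eff}'^2\Delta_{\rm mix}/8\pi^2$ to $\mathcal S$, with

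$$
\Delta_{\rm mix}=8\int_0^\infty\! dt\,du\,\frac{t^2+u^2}{v^2-1}\,\mathcal F(1,t,u)+\frac43\eta^2\Big(\ln\frac{16m_\chi^2}{\mu_0^2}-\frac56\Big).\tag{9}
$$

Poles on an integration path are always principal values.

### C. Temperature-induced masses and scatterings

The remaining terms are the irreducible two-loop diagrams. We write them as $(Q_g\Delta_g+Q_t\Delta_t)/8\pi^2$. Both interactions enter with strength $4m_\infty^2/T^2$, where $m_\infty$ is the asymptotic fermion mass. This equals $g_i^2C_i$ for gauge exchange, $y_t^2$ for $t_R$, and $y_t^2/2$ for $t_L$ and $b_L$, which explains eq. (2).

Set $K^2=1$ and define

$$
D_1=p^2,\quad D_2=(K-p)^2,\quad D_3=(p-\ell)^2,\quad D_4=\ell^2,\quad D_5=(K-\ell)^2 .
$$

Line 3 is the boson, and we abbreviate $D_{ij\dots}=D_iD_j\cdots$. Relative to the Born integrand $1/D_{12}$, the two-loop integrand is $8m_\infty^2/T^2$ times

$$
\mathcal I=\frac{N_V}{D_{12345}}+\frac{2N_S}{D_1D_{1234}} .
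$$

The Dirac traces give

$$
\begin{aligned}
N_V^g&=(1+D_3-D_2-D_4)(1+D_3-D_1-D_5)+\epsilon W,\\
(1-\epsilon)N_V^t&=(D_1+D_4-D_3)(D_2+D_5-D_3)+\epsilon W,\\
N_S^t=\frac{N_S^g}{1-\epsilon}&=(D_4-D_3)(1-D_1-D_2)+D_1(D_5-D_2-D_3),
\end{aligned}
$$

with $W=D_3-D_{15}-D_{24}$. We simplify using the reflection symmetries of the diagram. In a numerator over $D_{1245}$, the shift $\ell\to K-\ell$ allows the replacement $D_3\to(D_1+D_2+D_4+D_5-1)/2$. Dropping terms without a cut and terms that vanish as $\epsilon\to0$, we obtain

$$
\begin{aligned}
\mathcal I_g&=\frac1{D_{12345}}+\frac{3/2+\epsilon}{D_{1245}}+\frac{2(1-\epsilon)D_5-4}{D_{1234}}+\mathcal T,\\
\mathcal I_t&=-\frac{1-\epsilon}{2D_{1245}}+\frac{2D_5}{D_{1234}}+\frac2{D_{234}}+\mathcal T,\\
\mathcal T&=\frac2{D_1D_{12}}\Big(\frac1{D_3}-\frac1{D_4}\Big)-\frac2{D_{124}} .
\end{aligned}\tag{10}
$$

The gauge integrand agrees with eq. (2.10) of Ref. [10].

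The Wightman function is the sum over cuts. Incoming lines carry $n_B$ or $-n_F$, and outgoing lines carry $1+n_B$ or $1-n_F$. A loop on one side of the cut consists of its vacuum value plus forward scattering on one thermal line [9,13].

**Mass shift.** The double pole in $\mathcal T$ is $2m_\infty^2\,\partial/\partial m^2$ acting on the Born average with one massive particle. The mass multiplies the measure by $1-m^2/M^2$ and shifts $L$ to $ab+a(a-b)m^2/M^2$. Each insertion of $T^2/M^2$ multiplies $(ab)^{-\sigma}$ by $ab/[4(\sigma-1)(\sigma-2)]$. Hence

$$
\Delta_m=\pi^2\Big[\frac{\eta_{\sigma-1}^2}{\sigma-1}-\frac{\eta_{\sigma-2}\,\eta}{\sigma-2}\Big].\tag{11}
$$

**Real and virtual kernels.** On a real cut the uncut propagators are $D_1=t$ and $D_5=u$. Forward scattering on a boson has $(D_4,D_5)=(\mp t,\pm u)$. Forward scattering on a fermion has $(D_3,D_5)=(\mp t,1\mp v)$. Summing over cuts and signs, and symmetrising in $t\leftrightarrow u$, gives

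$$
\begin{aligned}
R&=\frac{P(v)}{v\,x\bar x}+\kappa,\qquad\qquad V_B=4-\frac{P(v)-P(-v)}{v\,x\bar x},\\
V_F&=-4+\frac{8\xi}{1-v^2}-\frac{P(1-v)-P(1+v)}{v\,x\bar x}.
\end{aligned}\tag{12}
$$

The parameters are listed below, together with a constant $\nu$ that we derive shortly.

| | $P(v)$ | $\kappa$ | $\xi$ | $\nu$ |
|---|---|---|---|---|
| gauge | $(1+\bar v^2)/v-\epsilon v$ | $-2$ | $3/2$ | $3/2$ |
| Yukawa | $v$ | $0$ | $-1/2$ | $-3/2$ |

The virtual kernels have weights $\mathcal B(1,t,u)$ and $-\mathcal F(1,t,u)$. The real kernel has $s=1-v$ and weight

$$
\mathcal B^*=\mathcal B(|s|,|t|,|u|)+\begin{cases}0,&0<v<1,\ 0<x<1,\\ \eta^2s^{-\sigma},&v<0,\ 0<x<1,\\-\eta\zeta\,u^{-\sigma},&v>1,\ x<0 .\end{cases}\tag{13}
$$

These three regions describe boson absorption, boson emission and Compton-like scattering. The last has a mirror image at $x>1$.

**Vacuum part.** We subtract $\eta^2$ from $\mathcal B^*$ in the absorption region and combine it with the vacuum loops. The cuts of $1/D_{12345}$ then cancel among themselves. The other real cuts give $3/\epsilon+19/2$ for gauge exchange and $-1/\epsilon-5/2$ for Yukawa exchange. The cut of $1/D_{1245}$ is $-2/\epsilon-4$, to be multiplied by its coefficient in eq. (10). The total is $\nu\eta^2$.

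**Cancellation of the thermal singularities.** At $x=0$,

$$
\mathcal B(s,0,u)=\frac{\eta}{\Gamma(\sigma)}\int_0^\infty dp\,p^{\sigma-1}\,n_F(sp)\,n_B(up)\qquad(T=1),
$$

and $\mathcal F$ is the same with $n_B\to n_F$. The identity $n_F(p)n_B(k)=n_F(p+k)[1+n_B(k)-n_F(p)]$ and its two crossed forms then imply, for every real $v$,

$$
\mathrm{sgn}(v\bar v)\,\mathcal B^*\big|_{x=0}-\eta^2\theta(v\bar v)=\mathrm{sgn}(v)\,\mathcal B(1,0,|v|)-\mathrm{sgn}(\bar v)\,\mathcal F(1,0,|\bar v|)\equiv E_B-E_F .\tag{14}
$$

The real, virtual-boson and virtual-fermion collinear poles add up to

$$
-\frac2\epsilon\int dv\,P(v)\Big[|v|^{-2\epsilon}|\bar v|^{-\epsilon}(E_B-E_F)-|v|^{-2\epsilon}E_B+|\bar v|^{-2\epsilon}E_F\Big].
$$

This is finite as $\epsilon\to0$, with limit

$$
\Delta_{\rm col}=2\int_{-\infty}^\infty dv\,P(v)\Big[E_B\ln|\bar v|-E_F\ln\frac{v^2}{|\bar v|}\Big].\tag{15}
$$

For a soft boson, the Euler–Maclaurin formula gives $\mathcal B=s^{1-\sigma}b(x)/|v|-\tfrac12\eta^2s^{-\sigma}+O(v)$, with $b(x)$ a regular function. The $1/v^2$ terms cancel between the real and virtual parts. The remaining $1/v$ term is odd in $v$ for every $x$ and $\epsilon$, so it defines a principal value and leaves no further finite term.

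We can now set $\epsilon=0$ and obtain

$$
\Delta_{g,t}=\nu\eta^2+\Delta_m+\Delta_{\rm col}+\Delta_R+\Delta_C+\Delta_B+\Delta_F,\tag{16}
$$

where

$$
\begin{aligned}
\Delta_R&=\int_{-\infty}^1\!|v|\,dv\int_0^1\!dx\,R\,[\mathcal B^*-\eta^2\theta(v)],&
\Delta_C&=2\int_1^\infty\! v\,dv\int_{-\infty}^0\!dx\,R\,\mathcal B^*,\\
\Delta_B&=\int_0^\infty\! v\,dv\int_0^1\!dx\,V_B\,\mathcal B(1,t,u),&
\Delta_F&=-\int_0^\infty\! v\,dv\int_0^1\!dx\,V_F\,\mathcal F(1,t,u).
\end{aligned}
$$

The $x$ integrals are cut at $|x|,|\bar x|>\delta$, and the $\ln\delta$ terms are dropped. The integrals $\Delta_R$ and $\Delta_B$ are then cut at $|v|>\delta'$. Their $1/\delta'$ terms cancel in the sum and are dropped from each.

Equations (8), (9) and (16) contain all contributions through second order. Three regions require further resummation: collinear pairs with $M\sim gT$, soft $K\sim gT$, and fermions of momentum $gT$. By power counting, their additional contributions are of order $g^3\ln g$, $g^4$ and at most $g^{5/2}$, respectively.

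## III. Freezing-in dark matter

### Evaluation of the constants

The integrals can be evaluated by hand, because $\mathcal F$ and $(1-s)\mathcal B$ vary slowly on the simplex $s+t+u=1$. Their Taylor coefficients at the corners are products of $\zeta$ and $\eta$ values. So are their values and derivatives at the edge midpoints, for example $\mathcal B(\tfrac12,0,\tfrac12)=\eta\zeta$.

Matching polynomials to these data at $\sigma=5/2$ gives, with $e_2=st+tu+us$ and $e_3=stu$,

$$
\begin{aligned}
\mathcal F\simeq{}&0.37602+0.43731e_2+0.3442e_2^2-0.3985e_2^3\\
&+e_3\,(-0.4373-1.022e_2+0.674e_2^2+1.0\,e_3),\\
\frac{\bar s}{\eta}\,\mathcal B(s,0,\bar s)\simeq{}&0.51010+0.33155\bar s+0.12075\bar s^2-0.29165\bar s^3\\
&+s^2\bar s^2\,(-0.0551+0.0909\bar s-0.0049\bar s^2+0.2327\bar s^3).
\end{aligned}\tag{17}
$$

Away from this edge, we interpolate $\bar s\,\mathcal B(s,\bar sx,\bar s\bar x)$ in $x\bar x$ using the following values and the expansions at $\bar s=0$ and $1$.

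| $\bar s$ | 0 | 1/3 | 1/2 | 2/3 | 1 |
|---|---|---|---|---|---|
| slope at $x=0$ | 0.0683 | 0.1249 | 0.1861 | 0.2938 | 0.6765 |
| value at $x=1/2$ | 0.4596 | 0.5713 | 0.6286 | 0.6832 | 0.7744 |

Termwise integration gives the exact moments

$$
\int_0^\infty\! dt\,du\,t^{p-1}u^{q-1}\,\mathcal B(1,t,u)=\frac{\Gamma(p)\Gamma(q)\Gamma(\sigma-p-q)}{\Gamma(\sigma)}\,\eta_{\sigma-p}\,\eta_{\sigma-q}\,\zeta_{p+q},\tag{18}
$$

with $\zeta_{p+q}\to\eta_{p+q}$ for $\mathcal F$. These determine $\Delta_B$ in closed form and also test the interpolations. For example, the finite part of $\int v\,dv\,dx\,\mathcal F/(x\bar x)$ is $0.39721$ from eq. (18) and $0.39723$ from eq. (17). For $\mathcal B$ the corresponding numbers are $0.7944$ and $0.7945$.

The largest gauge contribution is $\Delta_{\rm col}$. Mapping it to the edge of the simplex gives

$$
\begin{aligned}
\Delta_{\rm col}={}&2\int_0^1\!\frac{ds}{\sqrt s}\,\bar s\,\mathcal B(s,0,\bar s)\Big[\Big(1+\frac{2s^2}{\bar s^2}\Big)\ln\frac{|s-\bar s|}{s^2}-\frac{2s}{\bar s}\ln|s-\bar s|\Big]\\
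&-2\int_0^1\!\frac{ds}{\sqrt s}\,(s^2+\bar s^2)\,\mathcal F(s,0,\bar s)\Big[\frac1{s-\bar s}\ln\frac{(s-\bar s)^2}{s\bar s}+\ln s\bar s\Big].
\end{aligned}
$$

Integrating the polynomials (17) term by term gives $10.215+5.199$. The gauge Compton term becomes

$$
\Delta_C=2\int_0^1\!\frac{d\tau}{\sqrt{\bar\tau}}\int_0^1\!dq\,\sqrt{\bar q}\,\Big[q+\frac{1-2\tau\bar\tau\bar q^2}{q_+}\Big]\big[\eta\zeta-\mathcal B(\bar q\tau,q,1)\big]=0.470+0.464,
$$

where $1/q_+$ is the usual plus distribution. Here and in the remaining terms we use low-order Gaussian or Newton–Cotes quadrature. The results are:

| | $\nu\eta^2$ | $\Delta_m$ | $\Delta_{\rm col}$ | $\Delta_R$ | $\Delta_C$ | $\Delta_B$ | $\Delta_F$ | total |
|---|---|---|---|---|---|---|---|---|
| $\Delta_g$ | 1.128 | −6.502 | 15.414 | −3.329 | 0.934 | 3.632 | 1.394 | **12.67** |
| $\Delta_t$ | −1.128 | −6.502 | 13.940 | 0.396 | −5.534 | 3.547 | 1.878 | **6.60** |

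The integral term in eq. (9) equals $3.25$. From the tests above we estimate the numerical error of each total to be below $0.02$. This is an estimate rather than a rigorous bound.

### Comparison with known limits

**Large invariant mass.** Large $\sigma$ selects $M\gg T$ and $L=1+y$ with $y\ll1$. We write the thermal part of $\Delta_g$ as $\int dy\,\varrho(y)f(1+y)$. The terms in $\ln y$ cancel, and the others are:

| origin | coefficient of $y$ | coefficient of $y^3$ |
|---|---|---|
| $\Delta_m$ | $-4\zeta_2-4\eta_2$ | $0$ |
| $\Delta_{\rm col}$ | $4\zeta_2+8\eta_2$ | $-\frac43\zeta_4+\frac{68}3\eta_4$ |
| $\Delta_F$ | $-8\eta_2$ | $-12\eta_4$ |
| $\Delta_R+\Delta_C+\Delta_B$ | $4\eta_2$ | $-\frac{16}3\eta_4$ |

The first column sums to zero, so there is no $T^2/M^2$ correction. The second sums to $\frac43(4\eta_4-\zeta_4)$. With $f\propto e^{-My/2T}$, this is a relative correction $(4\pi^2/9)\,g^2C_FT^4/M^4$. Both results agree with the operator product expansion [16], as given in eq. (3.5) of Ref. [10].

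The $T^2/M^2$ term also cancels in $\Delta_t$. The value $\nu=-3/2$ matches the Yukawa term of the two-loop gauge beta function.

**Light cone.** The limit $\lambda=\sigma-2\to0$ selects $M\ll T$ and tests the terms with $a\neq b$. Equation (16) gives

$$
\Delta_g\to\frac{\pi^4}{24\lambda^2}-\frac{2.75}\lambda .
$$

The terms $\Delta_m,\Delta_{\rm col},\Delta_R,\Delta_C,\Delta_B,\Delta_F$ contribute $-4.06$, $-0.88$, $-1.95$, $1.41$, $1.82$ and $0.91$ to the single pole.

Independently, the two-loop spectral function in this limit is the $2\leftrightarrow2$ photon rate [17] plus the $O(m_\infty^2)$ part of the collinear Born rate [18]:

$$
\rho=\frac{N_cm_\infty^2}{4\pi}\Big\{2N(0)\Big[\ln\frac{2kT}{M^2}+2C-1\Big]+\int_0^1\!dz\Big[2N(z)-\frac{N(z)-N(0)}{z\bar z}\Big]\Big\}.
$$

Here $N(z)=1-n_F(zk)-n_F(\bar zk)$, and Ref. [17] gives the fit $C\simeq0.041\,T/k-0.3615+1.01\,e^{-1.35k/T}$. Integrating over $k$ with $G^<=2n_B\rho$ reproduces the double pole exactly. It gives $-2.72$ for the single pole, in agreement at the percent level, as expected for a fitted $C$.

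### Relic abundance

It remains to add $A'A'\to\chi\bar\chi$. Medium corrections to this channel are suppressed by $g'^2$. Its rate is given by eq. (4) without $Q_0$ or the alternating signs, and with $w$ replaced by the Breit–Wheeler cross section $\sigma_{\rm BW}$. Since $\int dM^2\sigma_{\rm BW}/M=49g_{\rm DM}^4/(240m_\chi)$, the analogue of $\mathcal S$ is

$$
\mathcal A=\tfrac{196}{45}\,\zeta_{5/2}^2=7.838 .
$$

Let $M_P$ be the reduced Planck mass, and let $g_*^{3/2}=g_{*s}\,g_{*\rho}^{1/2}$ be taken from the equation of state [19]. Counting both $\chi$ and $\bar\chi$, eq. (6) gives

$$
m_\chi Y=\frac{405\sqrt{90}}{2048\pi^6}\,\frac{M_P}{g_*^{3/2}}\left(\mathcal S\,g'^2g_{\rm DM}^2+\mathcal A\,g_{\rm DM}^4\right).
$$

Our main result is therefore

$$
\boxed{\begin{aligned}
\Omega_\chi h^2&=1.182\times10^{21}\Big(\frac{106.75}{g_*}\Big)^{3/2}\left(\mathcal S\,g'^2g_{\rm DM}^2+7.838\,g_{\rm DM}^4\right),\\
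\mathcal S&=0.7520\,Q_0+\mathcal S_{\rm pl}+\frac{12.67\,Q_g+6.60\,Q_t+g_Y^2q_{\rm eff}'^2\,\Delta_{\rm mix}}{8\pi^2},\\
\Delta_{\rm mix}&=2.41+1.003\,\ln(16m_\chi^2/\mu_0^2).
\end{aligned}}\tag{19}
$$

For each quark, the QCD correction is a factor

$$
1+\frac{\Delta_g}{\eta^2}\,\frac{\alpha_sC_F}{2\pi}=1+11.2\,\frac{\alpha_s}\pi .\tag{20}
$$

This is a 29% increase for $\alpha_s=0.08$. By eq. (6), the factor does not depend on $w$. It therefore holds for any DM spin and for a feebly coupled vector mediator of any mass. It also holds below the electroweak scale, as long as the quark is effectively massless, the plasma is deconfined and $g_*$ varies slowly.

For comparison, insert the thermal mass $g_s^2T^2/6$ of Ref. [3] into the Born rate as a Dirac mass. This gives $\frac12\Delta_m+\frac{2\pi^2}3\eta_{3/2}^2=0.60$ in place of $12.67$. The thermal mass thus accounts for about 5% of the QCD correction.

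For $U(1)_{B-L}$ with heavy right-handed neutrinos,

$$
Q_0=\tfrac{13}2,\qquad Q_g=\tfrac83g_s^2+3g_2^2+\tfrac{23}9g_Y^2,\qquad Q_t=\tfrac13y_t^2,\qquad q'_{\rm eff}=4 .
$$

We take $(g_s,g_2,g_Y,y_t)=(1.0,\,0.63,\,0.36,\,0.8)$, appropriate for $m_\chi\approx1$ TeV, and $\mu_0=4m_\chi$. Then $\mathcal J=2.157$, and the contributions to $\mathcal S$ are:

| Born | plasmon | QCD | $SU(2)$ | $U(1)_Y$ | mixing continuum | top Yukawa | total |
|---|---|---|---|---|---|---|---|
| 4.89 | 1.51 | 0.43 | 0.19 | 0.05 | 0.06 | 0.02 | 7.15 |

The abundance becomes

$$
\Omega_\chi h^2=\left(0.148\,r^{-4}+0.135\,r^{-2}\right)\Big(\frac{g_{\rm BL}}{2\times10^{-6}}\Big)^4\Big(\frac{106.75}{g_*}\Big)^{3/2}.\tag{21}
$$

With only the Born and plasmon terms, the second coefficient would be $0.121$. This is consistent with the fit $0.16\,r^{-4}+0.12\,r^{-2}$ of Ref. [3], which neglects the weak dependence on $m_\chi$. The second-order terms raise that coefficient by 12%.

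## IV. Probing freeze-in with direct detection

At fixed $m_\chi$ and $m_{A'}$, the tree-level nuclear recoil rate is proportional to $g'^2g_{\rm DM}^2$. Imposing $\Omega_\chi h^2=0.12$ in eq. (19) fixes this product for every charge assignment:

$$
g'^2g_{\rm DM}^2=\frac{1.015\times10^{-22}}{\mathcal S+7.838\,r^{-2}}\Big(\frac{g_*}{106.75}\Big)^{3/2}.\tag{22}
$$

For the $B-L$ benchmark with $g_*=106.75$, the right-hand side is $1.42\times10^{-23}/(1+1.10\,r^{-2})$. The signal is largest for $r\gg1$, which is also where the new terms matter most. There they lower the predicted event rate by 11% relative to Born plus plasmon production. For $r=1$ the reduction is 5%.

Existing limits can be updated by rescaling their signal with eq. (22). When the rate scales as $m_{A'}^{-4}$, the largest excluded mediator mass decreases by up to 3%.

## V. Conclusions

We have calculated the freeze-in abundance of DM with a light $U(1)'$ mediator through second order in the SM couplings. Equation (19) applies to any charge assignment with a neutral Higgs, including $B-L$ and $L_i-L_j$. The QCD factor in eq. (20) applies more widely. The second-order terms increase the yield, and thermal masses reproduce only a small part of the gauge correction. The gauge calculation agrees with the known spectral function both at large invariant mass and on the light cone.

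Three limitations remain. First, we have not calculated the terms beyond second order. For $g_s\approx1$, roughly half of $\Delta_g$ comes from $M\lesssim m_\infty$, where multiple scattering [17,18] matters. These terms may therefore be a sizeable fraction of the QCD correction, which itself makes up 6% of $\mathcal S$ for $B-L$. Second, $\mathcal A$ assumes that the $A'$ thermalises well above $T\sim m_\chi$, and smaller couplings require tracking its density [20]. Third, the electroweak terms hold only in the symmetric phase, and extending them to lighter DM requires the $W$, $Z$ and top masses.
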